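\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Gauge transformations, Seidel elements and the Albers map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D12, 53D40, 53D45}

\begin{abstract}
We give a short proof of the theorem of Hu and Lalonde that the Albers map takes absolute Seidel elements to relative ones. The homotopy invariance of the relative Seidel morphism, its multiplicativity and its compatibility with the Albers map all follow from one lemma, whose proof is the chain rule. Comparing the two Seidel elements then takes a single gluing. The argument keeps track of orientations, and two examples show how the statement must be corrected over $\R$.
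\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L$ be a monotone Lagrangian submanifold of a closed symplectic manifold $(M,\omega)$. Write $\Ham$ for the Hamiltonian group and $\Ham_L$ for the stabilizer of $L$. Seidel's homomorphism $\Psi$ \cite{Se1} turns a loop in $\Ham$, together with a lift to the Novikov covering, into a unit of $FH_*(M)$. Hu and Lalonde \cite{HL} defined a relative version $\Psi_L$ for paths running from the identity to $\Ham_L$. It has since been applied to Lagrangian monodromy \cite{HLL}, to circle actions \cite{Hy} and to the closed-open map \cite{To}. Their main result is that $\Psi_L$ is well defined and that the square
\begin{equation}\label{square}
\vcenter{\xymatrix{
\widehat\pi_1\Ham \ar[r]^-{i}\ar[d]_{\Psi} & \widehat\pi_1(\Ham,\Ham_L)\ar[d]^{\Psi_L}\\
FH_*(M)\ar[r]^-{\mathscr A} & FH_*(M,L)
}}
\end{equation}
commutes, where $\mathscr A$ is Albers' map \cite{Al}. More generally, $\mathscr A$ intertwines the two actions of a loop on Floer homology \cite[Theorem 3.15, Corollary 3.16]{HL}. We reprove these statements, including the construction of $\Psi_L$ (cf.\ Theorem \ref{main} and Corollary \ref{cor}).

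The hats in \eqref{square} denote groups of lifts. Over $\Z_2$ these are exactly the extended groups of \cite{HL}. Over $\R$ the statement printed there needs two corrections: a lift must include a sign, and some paths that are not loops act only after the coefficients are twisted. We show by examples that neither correction can be avoided. No loop is lost, and the square commutes exactly, not just up to sign.

The proof in \cite{HL} reaches \eqref{square} by constructing an action of $FH_*(M)$ on $FH_*(M,L)$, comparing it with $\mathscr A$ by a degeneration, and identifying the action of the unit by another. Homotopy invariance uses a parametrized moduli space with moving asymptotics. The lifts and the map $i$ use computations of areas and indices and a study of based loop spaces. The argument of Charette and Cornea \cite{CC}, recounted with signs in \cite[\S2.1]{To}, gives more, namely a statement about the Fukaya category. It starts from the PSS image of the Seidel element and performs a substitution between two gluings.

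Here we define a lift by requiring it to commute with the gluing of caps. Any map $G$ from a punctured surface to $\Ham$ that preserves the boundary condition then intertwines the Floer operation of that surface with lifts at its ends. We apply this three times:
\begin{center}
\begin{tabular}{lll}
surface & $G(s,t)$ & conclusion\\ \hline
strip & a homotopy $g^s_t$ & homotopy invariance\\
half pair of pants & $g_t$ & $\Psi_L$ is a homomorphism\\
chimney & $g_t$ & $\mathscr A$ intertwines the actions
\end{tabular}
\end{center}
One gluing then gives \eqref{square}. We need no module structure, PSS map, index computation or moduli space with moving asymptotics.

In \S\ref{floer} we state the standard facts of Floer theory that we use. None of them mentions an action of $\Ham$. The proof occupies \S\ref{seidel}, and \S\ref{signs} discusses the corrections over $\R$.

The simplification lies in the arrangement, and the ingredients are known. The substitution $u\mapsto g_tu$ is Seidel's \cite{Se1}, and its use on the half pair of pants and on the chimney is due to Hu and Lalonde. Treating it as a gauge transformation is the viewpoint of Hamiltonian fibrations \cite{LMP}, \cite[\S\S8, 10]{Se2}, in which the first line of the table is folklore. Oriented caps come from \cite{Se2,Za}. The unitality of $\mathscr A$ is well known, and we include its one-line proof.

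\section{Lagrangian Floer theory}\label{floer}

\subsection{Novikov rings}
Throughout, $M$ and $L$ are closed and connected, $\omega=\lambda\mu$ on $\pi_2(M,L)$ with $\lambda>0$, and the minimal Maslov number is at least $2$. We work over $\R$ or $\Z_2$. Over $\R$ we fix a relative spin structure on $L$, with background class $\nu\in H^2(M;\Z_2)$. Over $\Z_2$, all signs and orientations are to be ignored. By monotonicity the Novikov groups are
\[
\Gamma_\omega=\pi_2(M)/\ker c_1\ \subset\ \Gamma_L=\pi_2(M,L)/\ker\mu ,
\]
and homogeneous Novikov series are finite sums. We write these groups multiplicatively, and $\Gamma$ stands for whichever applies.

\subsection{Domains and the Floer equation}
A \emph{domain} $S$ is a disc or a sphere with one output puncture and $k\geq0$ input punctures. The output of a disc lies on its boundary. Each end has coordinates $(s,t)$, with $t\in[0,1]$ or $t\in\R/\Z$, and with $s\to-\infty$ at inputs and $s\to+\infty$ at the output. Besides the strip and the cylinder we use:
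\begin{itemize}
\item the plane $\C$ and the closed upper half plane $\HH$, with no input;
\item the half pair of pants $T=(\R\times[0,1])\setminus\{(0,0)\}$, with first input at $s=-\infty$ and second input at $(0,0)$;
\item the chimney $C=\HH\setminus\{\sqrt{-1}\}$, with output at infinity.
\end{itemize}
On $C$, the formula $z^2+1=\exp\bigl(2\pi(s+\sqrt{-1}\,t)\bigr)$ defines smooth functions $s:C\to\R$ and $t:C\to\R/\Z$. They give the coordinates on both ends, and $t=0$ on $\partial C$. This identifies $C$ with the slit cylinder used in \cite{HL}.

Each end carries a regular pair $(H,J)$. Its \emph{orbits} are the contractible Hamiltonian chords from $L$ to $L$, or the contractible $1$-periodic orbits, according to the type of the end. An orbit always remembers its pair. A \emph{perturbation} on $S$ consists of compatible almost complex structures $J_z$, $z\in S$, and a $1$-form $Y$ on $S$ with values in Hamiltonian vector fields. We require $Y(\xi)$ to be tangent to $L$ for $\xi\in T\partial S$, and $(Y,J)=(X_H\,dt,J)$ far out on each end. The equation is
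\begin{equation}\label{eq}
(du-Y)^{0,1}=0,\qquad u(\partial S)\subset L .
\end{equation}
\emph{Regular} refers to the usual transversality conditions on solutions and bubbles, which hold generically.

\subsection{Oriented caps}
An \emph{oriented map} on $S$ is a smooth map $u:(S,\partial S)\to(M,L)$, converging exponentially to an orbit at each end, with an orientation of the determinant line of its linear operator. By this we mean any Cauchy--Riemann operator on $(u^*TM,u^*TL)$ asymptotic to the linearized Floer operators; the choice is contractible. We write $v\#u$ for the result of gluing the output of $v$ to an input of $u$, with determinant lines multiplied in the order written. Gluing adds indices and is associative up to homotopy.

A \emph{cap} is an oriented map on $\HH$ or $\C$. Up to homotopy and orientation, two caps of one orbit differ by attaching a disc with boundary on $L$, respectively a sphere. The relative spin structure orients discs \cite[Chapter 8]{FOOO}. We orient a sphere $A$ as a disc with constant boundary, which gives $(-1)^{\nu(A)}$ times the complex orientation. This is the usual twist by the background class, needed for $\mathscr A$ to be linear over the Novikov ring.

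A \emph{generator} is a cap, taken modulo homotopy and modulo attaching discs with $\mu=0$, respectively spheres with $c_1=0$. We call it \emph{open} or \emph{closed} accordingly. Reversing the orientation is multiplication by $-1$.

\subsection{Floer homology, the product and Albers' map}
We take the following foundations as known. See \cite[\S\S8, 11]{Se2} for the formalism, \cite{Al,RS} for the monotone case, and \cite[\S\S3, 7]{Za} for a full treatment in terms of oriented caps.

\begin{itemize}
\item[(F1)] The group $\pm\Gamma$ acts simply transitively on the generators over each orbit, and these are determined up to sign by their indices. Gluing generators $a_j$ to the inputs of an oriented map $u$ gives a generator $(a_1,\dots,a_k)\#u$. It is $\pm\Gamma$-equivariant in each $a_j$ and depends only on the homotopy class of $u$. Attaching a disc $D$ to $u$ multiplies it by $e^D\in\Gamma_L$.

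\item[(F2)] The generators of a regular pair span its Floer complex. The differential is $\partial a=\sum a\#u$, summed over the trajectories of index $1$ modulo translation, oriented by $\partial_su$. For a regular perturbation on $S$, put
\[
\Phi_S(a_1,\dots,a_k)=\sum_u\,(a_1,\dots,a_k)\#u ,
\]
summed over the solutions of \eqref{eq} of index $0$ with the given inputs. Their operators are invertible, hence canonically oriented. The sums are finite and $\Phi_S$ descends to homology. There it is unchanged by deformations of the domain and of the perturbation that keep the pairs at the ends fixed.

\item[(F3)] On homology, gluing domains composes the maps $\Phi_S$. The strip and the cylinder give the continuation isomorphisms, which identify the homologies of all regular pairs with $FH_*(M,L)$ and $FH_*(M)$ respectively.
\end{itemize}

By definition,
\[
\one=\Phi_\C,\qquad \one_L=\Phi_\HH,\qquad \alpha*\beta=\Phi_T(\alpha,\beta),\qquad \mathscr A=\Phi_C .
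\]
Gluing $\HH$ to either input of $T$ gives a strip, so $\one_L$ is a two-sided unit.

\section{Seidel's construction by gauge transformations}\label{seidel}

As in \cite{HL}, assume that $FH_*(M,L)\neq0$. Otherwise there is nothing to prove.

\subsection{Paths and their lifts}
A \emph{path} is a smooth map $g:[0,1]\to\Ham$ with $g_0=\id$ and $g_1\in\Ham_L$. It is a \emph{loop} if $g_1=\id$. Paths are multiplied pointwise, and we parametrize them to be constant near $t=0$ and $t=1$. What we say about paths, strips and open generators applies equally to loops, cylinders and closed generators.

If $K$ generates $g$, put $g_*(H,J)=(K_t+H_t\circ g_t^{-1},\,(g_t)_*J_t)$. The chords of this pair are the curves $(gx)(t)=g_t(x(t))$, where $x$ is a chord of $H$.

These curves are contractible when $x$ is. Indeed, take $H$ so small that all its chords are contractible. Then all chords of $g_*H$ lie in one component of the path space, namely the image under $g$ of the contractible component. One of them is contractible, because Floer homology is nonzero. So $g$ preserves the contractible component.

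A \emph{gauge transformation} on $S$ is a smooth map $G:S\to\Ham$, with $G(\partial S)\subset\Ham_L$, which far out on each end has the form $G(s,t)=g_t$ for some path or loop $g$. Put $(Gu)(z)=G_z(u(z))$. The differentials $DG_z$ identify the bundle pairs of $u$ and $Gu$, together with their asymptotic operators. Hence $G$ acts on oriented maps. This action preserves indices and commutes with gluing. On the strip we write $gu$ for the action of $G(s,t)=g_t$.

\begin{definition}\label{lift}
A \emph{lift} of $g$ is a $\pm\Gamma$-equivariant map $\hat g$ on the generators of all regular pairs, covering $x\mapsto gx$, such that
\begin{equation}\label{liftid}
\hat g(a\#u)=\hat ga\#gu\qquad\text{for all oriented strips }u .
\end{equation}
Let $G$ have the paths or loops $g_1,\dots,g_k$ at the inputs and $h$ at the output. We say that $G$ \emph{carries} the lifts $(\hat g_1,\dots,\hat g_k)$ to the lift $\hat h$ if
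\begin{equation}\label{carry}
\hat h\bigl((a_1,\dots,a_k)\#u\bigr)=(\hat g_1a_1,\dots,\hat g_ka_k)\#Gu
\end{equation}
for all generators $a_j$ and oriented maps $u$.
\end{definition}

Lifts form a group, and \eqref{carry} is preserved under pointwise products and inverses of gauge transformations.

Up to signs, every path has a lift. Choose generators $a$ over $x$ and $a'$ over $gx$. Every generator has the form $a\#u$, and we send it to $a'\#gu$. This shifts all indices by the same integer, the Maslov degree of the lift. By (F1) it is therefore well defined and equivariant up to sign. Without signs, $a\mapsto a\#u$ is path lifting in the Novikov covering, so these are the lifts of \cite{Se1,HL}. We return to the signs in \S\ref{signs}.

\subsection{Two lemmas}

\begin{lemma}[Gauge lemma]\label{gauge}
Lifts are chain maps. If $G$ carries $(\hat g_1,\dots,\hat g_k)$ to $\hat h$, then on homology
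\[
\hat h\,\Phi_S(\alpha_1,\dots,\alpha_k)=\Phi_S(\hat g_1\alpha_1,\dots,\hat g_k\alpha_k).
\]
\end{lemma}

\begin{proof}
Given a regular perturbation $(Y,J)$, put
\[
Y^G(\xi)=(\partial_\xi G)\circ G_z^{-1}+(G_z)_*Y(\xi),\qquad J^G_z=(G_z)_*J_z\qquad(\xi\in T_zS).
\]
Both terms of $Y^G(\xi)$ are Hamiltonian vector fields, and both are tangent to $L$ when $\xi\in T\partial S$. So $(Y^G,J^G)$ is a perturbation for the transformed pairs at the ends. The chain rule gives
\[
d(Gu)-Y^G=DG_z\circ(du-Y),
\]
and $DG_z$ is complex linear from $J_z$ to $J^G_z$. Thus $u\mapsto Gu$ is a bijection between the two sets of solutions of \eqref{eq}. It conjugates the linearized operators and takes bubbles to bubbles, so it preserves regularity, indices and canonical orientations.

Summing \eqref{carry} over the solutions of index $0$ gives the stated identity on chains, with $(Y,J)$ on the left and $(Y^G,J^G)$ on the right. By (F2), the map on homology does not depend on the perturbation used. For translation invariant data on the strip, the same bijection and \eqref{liftid} give $\hat g\partial=\partial\hat g$.
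\end{proof}

On the strip, $G(s,t)=g_t$ carries $\hat g$ to itself. So $\hat g$ commutes with continuation maps, and the group of lifts acts on $FH_*(M,L)$ by homogeneous automorphisms, linear over the Novikov ring. Closed lifts act on $FH_*(M)$ in the same way.

\begin{lemma}[Transport]\label{transport}
Let $G$ be a gauge transformation on the strip, the cylinder or the chimney, with $g$ at the input and $h$ at the output. For the chimney, suppose that $G=\id$ near the boundary. Then $G$ carries each lift $\hat g$ to a unique lift $\hat h$.
\end{lemma}

\begin{proof}
Every orbit $y$ of the output type is the output of some oriented map $u$ on $S$. For the chimney, remove a small disc from a cap of $y$ and join the new boundary circle to a closed orbit. Fix such a $u$ and a generator $a$ over its input. Over $y$, we are forced to define $\hat h$ by equivariance and by $\hat h(a\#u)=\hat ga\#Gu$.

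Let $u'$ be any other oriented map with output $y$. We claim that $u'$ is homotopic to $v\#u$, for some oriented strip or cylinder $v$, after a disc $D$ has been attached to $u$ in the chimney case. For the strip and the cylinder, let $v$ be $u'$ followed by $u$ reversed.

For the chimney, regard $u$ and $u'$ as annuli. Their outer circles consist of $y$ and arcs $\sigma$, $\sigma'$ in $L$. These circles are homotopic to the inputs, hence contractible in $M$. So $\sigma^{-1}\sigma'$ bounds a disc $D$. After attaching $D$ to $u$ we may assume that the outer circles agree, and we define $v$ as before. In all cases we orient $v$ so that the homotopy respects orientations. This proves the claim.

Given a generator $a'$ over the input of $u'$, write $a'\#v=\delta a$ with $\delta\in\pm\Gamma$. Then $a'\#u'=\delta e^D(a\#u)$, where $e^D=1$ if there is no disc. Since $G$ does not move $D$, we obtain from \eqref{liftid}
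\[
\hat ga'\#Gu'=e^D(\hat ga'\#gv)\#Gu=\delta e^D(\hat ga\#Gu)=\hat h(a'\#u').
\]
This is \eqref{carry}. Applying it to $u\#w$, for an oriented strip or cylinder $w$, shows that $\hat h$ satisfies \eqref{liftid}.
\end{proof}

\subsection{Homotopy invariance}
A homotopy of paths $g^s$, constant for large $|s|$, is a gauge transformation $G(s,t)=g^s_t$ on the strip. By Lemma \ref{transport} it carries each lift $\hat g^-$ of its initial path to a lift $\hat g^+$ of its final path. We call such lifts \emph{homotopic}. Without signs, this is homotopy lifting in the Novikov covering.

The lifts homotopic to the identity form a normal subgroup, and we denote the quotient by $\widehat\pi_1(\Ham,\Ham_L)$. Closed lifts of loops give $\widehat\pi_1\Ham$ in the same way.

\begin{prop}\label{htpy}
Homotopic lifts induce the same automorphism of Floer homology.
\end{prop}

\begin{proof}
Lemma \ref{gauge} gives $\hat g^+\circ\Phi=\Phi\circ\hat g^-$. Both maps $\Phi$ are continuation maps, so both are the identity of Floer homology.
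\end{proof}

Nothing so far has used that paths are constant near their endpoints. So that normalization loses no generality.

\subsection{Module property and Seidel element}

\begin{prop}\label{module}
Every open lift satisfies $\hat g(\alpha*\beta)=(\hat g\alpha)*\beta$.
\end{prop}

\begin{proof}
Take $G(s,t)=g_t$ on $T$. It is the identity near the second input. Capping that input by $b$ turns an oriented map $u$ into an oriented strip $b\#u$, and $g(b\#u)=b\#Gu$. By \eqref{liftid},
\[
\hat g\bigl((a,b)\#u\bigr)=\hat g\bigl(a\#(b\#u)\bigr)=\hat ga\#(b\#Gu)=(\hat ga,b)\#Gu .
\]
So $G$ carries $(\hat g,\id)$ to $\hat g$, and Lemma \ref{gauge} applies.
\end{proof}

\begin{definition}
The \emph{Seidel element} of an open lift is $\Psi_L(\hat g)=\hat g(\one_L)$. That of a closed lift is $\Psi(\hat g)=\hat g(\one)$.
\end{definition}

By Proposition \ref{htpy}, these elements depend only on the homotopy class. By Proposition \ref{module},
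\[
\hat g\beta=\hat g(\one_L*\beta)=\Psi_L(\hat g)*\beta .
\]
Taking $\beta=\Psi_L(\hat h)$ gives $\Psi_L(\hat g\hat h)=\Psi_L(\hat g)*\Psi_L(\hat h)$. Since $\Psi_L(\id)=\one_L$, the map $\Psi_L$ is a homomorphism from $\widehat\pi_1(\Ham,\Ham_L)$ to the units of $FH_*(M,L)$.

\subsection{Compatibility with Albers' map}
Let $\hat g$ be a closed lift of a loop $g$. On the chimney, $G=g_t$ is a gauge transformation equal to the identity near the boundary. By Lemma \ref{transport} it carries $\hat g$ to a unique open lift of $g$, which we call $i(\hat g)$.

A map on the chimney is a path of loops, for $s\leq0$, continued by a path of arcs with ends on $L$, for $s\geq0$. So without signs, \eqref{carry} says that $\hat g$ and $i(\hat g)$ agree on capped loops based on $L$. Thus $i$ is the inclusion of \cite[Lemma 3.13]{HL}.

\begin{theorem}\label{main}
The map $i$ induces a homomorphism $\widehat\pi_1\Ham\to\widehat\pi_1(\Ham,\Ham_L)$. For every closed lift $\hat g$ and every $\alpha\in FH_*(M)$,
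\[
\mathscr A(\hat g\alpha)=i(\hat g)\,\mathscr A(\alpha).
\]
\end{theorem}

\begin{proof}
The formula is Lemma \ref{gauge} for the chimney. The map $i$ is multiplicative by the uniqueness in Lemma \ref{transport}.

Suppose that a homotopy of loops $g^s$ carries $\hat g^-$ to $\hat g^+$. Consider the gauge transformations $g^{s+R}_t$ on the chimney, for $R\in\R$. By (F1), they all carry $\hat g^-$ to the same lift. For $R\gg0$ the homotopy takes place on the cylindrical end, so this lift is $i(\hat g^+)$. For $R\ll0$ it takes place on the strip-like end, so this lift is homotopic to $i(\hat g^-)$.
\end{proof}

\begin{corollary}\label{cor}
The square \eqref{square} commutes.
\end{corollary}

\begin{proof}
Gluing $\C$ to the input of the chimney gives a disc with one boundary puncture, that is, $\HH$. So $\mathscr A(\one)=\one_L$ by (F3), and
\[
\mathscr A(\Psi(\hat g))=\mathscr A(\hat g\one)=i(\hat g)\,\mathscr A(\one)=i(\hat g)\,\one_L=\Psi_L(i(\hat g)).\qedhere
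\]
\end{proof}

\section{The effect of signs}\label{signs}

Over $\Z_2$, \S\ref{seidel} proves the theorem for all paths and for the groups of \cite{HL}. We now compare the two statements over $\R$.

\subsection{Which paths have lifts}
Suppose that $\nu$ vanishes on spheres with $c_1=0$. Then the closed generators are the usual ones, and each element of Seidel's extended loop group gives a closed lift with its usual signs, as follows.

Let $w$ and $w'$ be caps of $x$ and $gx$. The maps $Dg_t$ identify their asymptotic operators. So their operators differ by attaching a Cauchy--Riemann operator on a sphere, whose complex orientation transfers an orientation from $w$ to $w'$. This rule commutes with attaching spheres. It also commutes with gluing cylinders, because $Dg$ identifies the operators of $u$ and $gu$. Hence it satisfies Definition \ref{lift}.

If $\nu$ is nonzero on a sphere with $c_1=0$, gluing a chimney is not well defined on the usual closed generators, and the twisted ones must be used. So Theorem \ref{main} covers every loop whenever the original square is defined.

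The same argument, with discs in place of spheres, lifts each path that preserves the relative spin structure. Here the auxiliary bundle of that structure is carried along $g_t$, and we fix an isomorphism of spin structures over $g_1|_L$.

\begin{remark}
For an arbitrary path, apply the rule $a\#u\mapsto a'\#gu$ to strips $u$ from $x$ to itself. Its failure to be well defined is a character, with values $\pm1$, of the fundamental group of the path space. If this character is trivial, $g$ has a lift. In general, twisting the target complex by the corresponding local system restores \eqref{liftid}. The proof of Lemma \ref{gauge} then gives an isomorphism onto the twisted Floer homology, and the Seidel element lies there.
\end{remark}

\subsection{Both corrections are necessary}
\emph{A lift must include a sign.} Let $L$ be the equator of $S^2$, and let $g$ be the full rotation about the polar axis. Give $L$ the spin structure that disagrees with the rotation invariant framing. Its Floer homology is nonzero, and Tonkonog's formula \cite[Theorem 1.7(a)]{To} gives $\mathscr A(\Psi(\hat g))=-e^B\one_L$ for some $B\in\Gamma_L$. However, $g$ is homotopic to the constant path through the paths $t\mapsto g_{rt}$. On an extension by $\Gamma_L$ alone, $\Psi_L$ would therefore take the value $+e^B\one_L$.

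\emph{Some paths do not act on the untwisted homology.} Let $L=\mathrm{Gr}_2(\R^4)$ in $M=\mathrm{Gr}_2(\C^4)$, and let $\gamma$ be the tautological bundle of $L$. Then $L$ is orientable, and $w_2(L)=w_1(\gamma)^2=c_1(\gamma\otimes\C)\bmod 2$ extends to $M$. Doubling discs shows that $L$ is monotone, with all Maslov numbers divisible by $4$.

The real homology of $L=(S^2\times S^2)/\pm1$ lies in degrees $0$ and $4$. So Oh's spectral sequence (\cite{Oh}; see \cite{Sm} for signs) degenerates. Hence $FH_*(M,L)$ is nonzero and is concentrated in one residue class modulo $4$.

The path $g_t=\mathrm{diag}(e^{\sqrt{-1}\pi t},1,1,1)$ ends in $\Ham_L$ and fixes the plane $\langle e_3,e_4\rangle\in L$. It acts on the tangent space there by $\mathrm{diag}(e^{\sqrt{-1}\pi t},e^{\sqrt{-1}\pi t},1,1)$. Its Maslov degree is therefore $2$ modulo $4$, and over $\R$ no automorphism of $FH_*(M,L)$ has such a degree.

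\end{document}
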